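\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local Galois representations with gaps coming from geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

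\begin{abstract}
The $p$-adic cohomology of a smooth projective variety over $\Qp$ is a de Rham representation, and one may ask which de Rham representations occur in this way. Over $\C$, Griffiths transversality shows that only countably many Hodge structures without two consecutive non-zero Hodge numbers come from geometry. We decide whether this obstruction persists for irreducible representations of $\Gal(\Qpbar/\Qp)$. It does for direct summands of cohomology. For subquotients, the notion used by Fontaine and Mazur, it fails: if $p\not\equiv 1 \bmod 3$, uncountably many irreducible two-dimensional representations with weights $0$ and $2$ occur in the cohomology of elliptic surfaces over $\Qp$. For $p\equiv 5\bmod 12$ they fill an open subset of the $\Qp$-points of their period domain.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over $\Qp$ and put $G=\Gal(\Qpbar/\Qp)$. By $p$-adic Hodge theory, the representation $\HH^n_\et(X_{\Qpbar},\Qp)$ of $G$ is de Rham. Such a representation $V$ is described by two pieces of linear algebra: a $(\varphi,N,G)$-module $\Dpst(V)$, which amounts to a Weil--Deligne representation, and a Hodge filtration. We call the jumps of this filtration the \emph{weights} of $V$.

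\begin{defn}
A de Rham representation \emph{has gaps} if no two of its weights differ by exactly $1$.
\end{defn}

The representation attached to a modular form of weight $k\ge 3$ is an example, its weights being $0$ and $k-1$.

\subsection{Local Galois representations coming from geometry}

We carry over the terminology of Fontaine and Mazur \cite{FM} to the local field $\Qp$.

\begin{defn}
A representation of $G$ over $\Qpbar$ \emph{comes from geometry} if it is a subquotient of $\HH^n_\et(X_{\Qpbar},\Qpbar)(j)$ for some smooth projective variety $X$ over $\Qp$ and some integers $n,j$. It is a \emph{geometric summand} if it is a direct summand of such a representation.
\end{defn}

Over a number field, the Fontaine--Mazur conjecture predicts which irreducible representations come from geometry. Over $\Qp$, being de Rham is not enough, because the eigenvalues of Frobenius have to be Weil numbers (see \cite{Berger}). This condition involves only the Weil--Deligne representation. For weights $0$ and $1$, Volkov \cite{Volkov} characterized a class of representations arising from abelian varieties. For larger weights it is unclear what geometry requires of the filtration.

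Complex Hodge theory suggests a strong requirement. Mumford observed that Griffiths transversality and a Baire argument prevent many Hodge structures from being geometric \cite[p.~300]{Grothendieck}. The extreme case is that of Hodge numbers $(n,0,\dots,0,n)$. These Hodge structures cannot move in families, so only countably many of them come from geometry (cf.\ \cite{Totaro}). Since $p$-adic period maps also satisfy Griffiths transversality, one is led to the following question.

\begin{ques}\label{question}
Do only countably many irreducible representations of $G$ with gaps come from geometry?
\end{ques}

A positive answer would show that no local form of the Fontaine--Mazur conjecture can be phrased in terms of the Weil--Deligne representation and the weights alone. Motives over number fields, such as those of modular forms, provide only countably many examples.

\subsection{An uncountable family}

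We show that the answer to Question \ref{question} is negative, already in dimension two.

Suppose that $p\not\equiv 1\bmod 3$. In section \ref{sec:ranktwo} we write down a K3 surface over $\Qp$ whose transcendental cohomology has dimension two and an irreducible Weil--Deligne representation. Keeping the $(\varphi,N,G)$-module and moving the Hodge line gives irreducible representations
$$V(\mathcal L),\qquad \mathcal L\in\Qpbar,$$
with weights $0$ and $2$. They are pairwise non-isomorphic, and $\mathcal L$ is an affine coordinate on their period domain $\mathbb P^1$.

\begin{thm}[Theorem \ref{thm:ranktwo}]\label{thmA}
Let $p\not\equiv 1\bmod 3$. There is a non-empty open subset $U\subset\Qp$ such that, for every $a\in U$, the representation $V(a\sqrt{-1})$ is a subquotient of the second cohomology of an elliptic surface over $\Qp$.
\end{thm}

In particular, for $p\equiv 5\bmod 12$ the set of $\mathcal L\in\Qp$ for which $V(\mathcal L)$ comes from geometry has non-empty interior. On the other hand, Mumford's argument can be adapted to direct summands.

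\begin{thm}[Theorem \ref{thm:summands}]\label{thmB}
For every $p$, there are only countably many isomorphism classes of geometric summands with gaps.
\end{thm}

\begin{cor}
Let $p\not\equiv 1\bmod 3$.
\begin{enumerate}[(i)]
\item An irreducible representation can have the Weil--Deligne representation and the weights of a geometric summand without being one.
\item There are uncountably many irreducible two-dimensional representations which come from geometry but are not geometric summands.
\end{enumerate}
\end{cor}

These results fall short of a description of the representations coming from geometry. We do not know whether every $V(\mathcal L)$ comes from geometry, and we have no examples for $p\equiv 1\bmod 3$.

\subsection{Idea of proof}

We start from an elliptic surface $X$ with $p_g=2$ whose Picard number equals $h^{1,1}$. Its second cohomology is the sum of an algebraic part $A$ and a transcendental part $M$ of type $(2,0,2)$. For a $p$-adically close surface the $(\varphi,N,G)$-module is still $M\oplus A$, but the plane $F^2$ of holomorphic forms no longer lies in $M$. Theorem \ref{thmA} rests on three observations about the projection of $F^2$ to $M$.

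\begin{enumerate}[(i)]
\item If the projected plane is isotropic, then $M$, filtered by this plane, is a subquotient of the cohomology of the new surface (Proposition \ref{prop:subquotient}).
\item The Weierstrass model of $X$ has rational double points. As a function of the coefficients of the Weierstrass equation, the projected plane moves in all directions to first order (Proposition \ref{prop:derivative}). Griffiths transversality does not prevent this, since the Weierstrass family becomes smooth only after a ramified base change and a resolution.
\item On this ramified cover, isotropy is to leading order a system of quadratic equations, which has smooth solutions over $\Qp$ (Theorem \ref{thm:open}).
\end{enumerate}

\subsection{Comparison with complex Hodge theory}

Steps (ii) and (iii) hold equally well over $\C$, and it is step (i) that has no complex counterpart. The subspaces of $A$ used there are cut out by periods. Over $\C$ they have no reason to be rational, so they do not define Hodge substructures. Over $\Qp$ the field of definition of the filtration is also the field of coefficients, and every subspace of $A$ is a submodule. Moreover, polarized Hodge structures are semisimple, so the distinction between Theorems \ref{thmA} and \ref{thmB} does not arise for them.

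\section{Filtered modules and period maps}

\subsection{Filtered modules}

For a $(\varphi,N,G)$-module $D$ we write $D_\dR=(D\otimes\Qpbar)^G$. This is a vector space over the coefficient field, which is $\Qp$ unless stated otherwise. A filtration on $D$ means a filtration on $D_\dR$. We use covariant conventions, so $\Qp(-1)$ has weight $1$, and we denote the Hodge and Newton numbers by $t_H$ and $t_N$.

The functor $\Dpst$ is an equivalence between de Rham representations and weakly admissible filtered $(\varphi,N,G)$-modules (\cite{CF}, see also \cite{Berger}). Every submodule $D'$ of a weakly admissible module satisfies $t_H(D')\le t_N(D')$, and the subrepresentations correspond to the submodules for which equality holds. With coefficients in a finite extension $E$ of $\Qp$, weak admissibility can be tested on $E$-stable submodules \cite[\S3.1]{BM}.

\begin{defn}
A $(\varphi,N,G)$-module is \emph{of Tate type} if it is a direct sum of copies of the module underlying $\Dpst(\Qp(-1))$.
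\end{defn}

If $A$ is of Tate type, every subspace of $A_\dR$ is of the form $A'_\dR$ for a submodule $A'\subset A$, and $t_N(A')=\dim A'_\dR$.

\begin{prop}\label{prop:subquotient}
Let $V$ be a de Rham representation with weights in $\{0,1,2\}$ and Hodge filtration $F^\bullet$. Suppose that $\Dpst(V)=M\oplus A$ as a $(\varphi,N,G)$-module, where $A$ is of Tate type and $t_N(M)=2\dim F^2$. Suppose further that $M_\dR\oplus A_\dR$ carries a non-degenerate symmetric form such that:
\begin{enumerate}[(i)]
\item $M_\dR$ is orthogonal to $A_\dR$, and $F^1=(F^2)^\perp$;
\item the projection $F^2\to M_\dR$ is injective, and its image $P$ is totally isotropic.
\end{enumerate}
Then $M$, with the filtration $M_\dR\supset P=P\supset 0$ in degrees $0,1,2,3$, is the filtered module of a subquotient of $V$.
\end{prop}

\begin{proof}
Let $A'\subset A$ be the submodule with $A'_\dR=A_\dR\cap F^1$. Put $k=\dim A'_\dR$ and $m=\dim F^2$. Then $t_H(A')\ge k=t_N(A')$, so $A'$ corresponds to a subrepresentation.

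Write $v=v_M+v_A$ for the components of a vector. Both $F^2$ and $P$ are totally isotropic, so for $v,w\in F^2$ we have
$$\langle v_A,w\rangle=\langle v,w\rangle-\langle v_M,w_M\rangle=0.$$
Thus $v_A\in A'_\dR$, and $F^2$ is contained in $M_\dR\oplus A'_\dR$. The intersection of the latter space with $F^1$ contains $F^2\oplus A'_\dR$, where the sum is direct by (ii). It follows that
$$t_H(M\oplus A')\ge m+(m+k)=t_N(M\oplus A').$$
Hence equality holds. So $M\oplus A'$ corresponds to a subrepresentation, and its $F^1$ is exactly $F^2\oplus A'_\dR$. The quotient by $A'$ is $M$ with the stated filtration.
\end{proof}

\subsection{Period maps}

We need the local constancy of $\Dpst$ in families, without any hypothesis of good reduction.

\begin{thm}[Shimizu]\label{thm:constancy}
Let $\mathcal X\to S$ be a smooth proper morphism of smooth rigid analytic spaces over $\Qp$, and let $s_0\in S(\Qp)$. There is a polydisc around $s_0$ on which the Gauss--Manin connection is trivial and such that, for each of its $\Qp$-points $s$, parallel transport
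$$\HH^n_\dR(\mathcal X_s)\longrightarrow\HH^n_\dR(\mathcal X_{s_0})$$
is induced by an isomorphism between the $(\varphi,N,G)$-modules of $\HH^n_\et$ of the two fibres.
\end{thm}

This is the horizontal semistability theorem of \cite{Shimizu}, combined with the relative comparison theorem of \cite{Scholze}; see \cite[\S3]{BS} for this formulation. It applies to smooth proper algebraic spaces over a smooth variety, since these have analytifications \cite{CT}.

Near $s_0$, the Galois representation of $\mathcal X_s$ is therefore given by a fixed module and a filtration $F^\bullet_s$ which depends analytically on $s$. By Griffiths transversality, any derivative of $s\mapsto F_s^\bullet$ is represented by an endomorphism $\xi$ with $\xi F_s^i\subset F_s^{i-1}$ for all $i$.

\section{Geometric summands}

In this section we prove Theorem \ref{thmB}. A direct summand of a Galois representation need not extend to a summand of the family, so Mumford's argument does not apply as it stands. As in the method of Lawrence and Venkatesh \cite{LV}, we work modulo the automorphisms of the $(\varphi,N,G)$-module.

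\begin{thm}\label{thm:summands}
There are only countably many isomorphism classes of geometric summands with gaps.
\end{thm}

\begin{proof}
By stratifying Hilbert schemes, we obtain countably many smooth projective families over smooth bases such that every smooth projective variety over $\Qp$ is the fibre over a $\Qp$-point of one of them. These points are covered by countably many polydiscs as in Theorem \ref{thm:constancy}. There are countably many degrees, Tate twists and finite extensions of $\Qp$. We may therefore fix a family, a degree, the set $\Delta$ of $\Qp$-points of one polydisc, and a coefficient field $E$.

Let $D$ be the constant $(\varphi,N,G)$-module with coefficients in $E$, and let $R$ be its algebra of endomorphisms. The summands in question are the representations $V_{s,e}$ attached to the points of
$$Z=\{(s,e)\in\Delta\times R:\ e^2=e,\ eF^\bullet_s\subset F_s^\bullet\}.$$
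The space $Z$ is second countable. So it suffices to show that if $V_{s_0,e_0}$ has gaps, then only countably many isomorphism classes occur near $(s_0,e_0)$.

For $e$ close to $e_0$, the element $u=ee_0+(1-e)(1-e_0)$ of $R$ is invertible, and $eu=ue_0$. The filtration $u^{-1}F_s^\bullet$ is thus stable under $e_0$, and $V_{s,e}$ corresponds to the module $e_0D$ with the filtration
$$\psi(s,e)=e_0u^{-1}F_s^\bullet.$$
This defines an analytic map $\psi$ from a neighbourhood of $(s_0,e_0)$ to a flag variety $\mathcal F$ of $e_0D_\dR$. Let $J$ be the algebraic group of units of $e_0Re_0$. Filtrations in the same $J$-orbit define isomorphic representations over $\Qpbar$.

By Rosenlicht's theorem and noetherian induction, $\mathcal F$ is a finite union of smooth, locally closed, $J$-stable subvarieties $\mathcal F_j$ admitting geometric quotients $\mathcal F_j\to Q_j$. Each set $\psi^{-1}(\mathcal F_j)$ is defined by analytic equations and inequations, so it is a countable union of $p$-adic manifolds.

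Consider a tangent vector to one of these manifolds. Let $\xi$ represent the derivative of $F_s^\bullet$, with $\xi F_s^i\subset F_s^{i-1}$, and let $\dot u$ be the derivative of $u$. Since $u^{-1}F_s^\bullet$ remains stable under $e_0$ along the manifold, the derivative of $\psi$ is represented by
$$e_0u^{-1}\xi ue_0-e_0u^{-1}\dot u\,e_0.$$
The first term lowers the filtration $\psi(s,e)$ by at most one. There are no consecutive weights, so it preserves the filtration. The second term lies in the Lie algebra of $J$. Hence the map from the manifold to $Q_j$ has zero derivative. It is locally constant and takes countably many values.
\end{proof}

\section{Subquotients coming from geometry}

\subsection{An elliptic surface of maximal Picard number}

Until section \ref{sec:ranktwo} the prime $p$ is arbitrary. Fix $d\in\Q^\times$ and put
$$f(t)=d^2\,t^4(t-49)^5(t-81)^5,$$
regarded as a binary form of degree $18$. It has four zeros $t_1,\dots,t_4$, namely $0,\infty,49,81$, with multiplicities $m_i=4,4,5,5$. Let $B$ be the vector space over $\Qp$ of pairs $(g,h)$ of binary forms of degrees $12$ and $18$, and let $W\to B$ be the family of Weierstrass surfaces
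$$y^2=x^3+g(t)\,x+f(t)+h(t).$$

We write $X$ for the minimal resolution of $W_0$. It is an extremal elliptic surface with constant $j$-invariant, of the kind studied in \cite{Kloosterman}. It has $p_g=2$ and $h^{1,1}=30$, and its holomorphic $2$-forms are
$$\omega_l=l(t)\,dt\wedge\frac{dx}{y},\qquad \deg l\le 1.$$
The same formula gives the holomorphic $2$-forms on the nearby surfaces.

The singular fibres of $X$ have types $\mathrm{IV}^*,\mathrm{IV}^*,\mathrm{II}^*,\mathrm{II}^*$. Their components and the zero section span a space of dimension $2+6+6+8+8=30$. The leading coefficients of $f$ at $0$ and $\infty$ are the squares $63^{10}d^2$ and $d^2$, so by Tate's algorithm all these curves are defined over $\Qp$. We obtain an orthogonal decomposition
$$\Dpst\bigl(\HH^2_\et(X_{\Qpbar},\Qp)\bigr)=M\oplus A,$$
where $A$ is of Tate type and $M$ has Hodge numbers $(2,0,2)$. In particular $t_N(M)=4$.

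Let $P_0\subset M_\dR$ be the plane of the forms $\omega_l$, and choose a totally isotropic complement $P_0'$. A plane transverse to $P_0'$ is the graph of a linear map $u\colon P_0\to P_0'$. We identify it with the bilinear form $(v,v')\mapsto\langle u(v),v'\rangle$ on $P_0$. The plane is totally isotropic exactly when this form is alternating.

\subsection{The projected period map}

Fix an embedding $\Qp\subset\C$. In this subsection we work over $\C$ and put $M_\C=M_\dR\otimes\C$. After a rational change of the coordinate $t$ we may assume that the four points $t_i$ are finite.

Let $C$ be the smooth projective curve $z^6=f(t)$, and let $E_0$ be the elliptic curve $y_0^2=x_0^3+1$. The rational map
$$C\times E_0\dashrightarrow X,\qquad (x,y)=(z^2x_0,z^3y_0),$$
is birationally the quotient by $\mu_6$. It embeds $M_\C$ into $(\HH^1(C)\otimes\HH^1(E_0))^{\mu_6}$ and multiplies the intersection form by $6$. Each of the two faithful characters of $\mu_6$ occurs twice in $\HH^1(C)$, so this embedding is an isomorphism.

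Let $\gamma$ be the image in $X$ of the product of a loop in $C\setminus\{z=0,\infty\}$ and a loop in $E_0$ avoiding the origin. This cycle is disjoint from the singular fibres and the zero section, so it annihilates $A_\dR$. We choose four such cycles forming a basis of the dual of $M_\C$. They deform to cycles $\gamma_b$ in $W_b$ for $b\in B(\C)$ near $0$, and the equations
$$\int_\gamma\varpi_l(b)=\int_{\gamma_b}\omega_l$$
define holomorphic maps $\varpi_l$ with values in $M_\C$. Note that $\varpi_l(0)=\omega_l$.

\begin{defn}
The \emph{projected period map} $\Theta$ sends $b$ to the bilinear form on $P_0\otimes\C$ which corresponds to the plane of the vectors $\varpi_l(b)$.
\end{defn}

Put $g_0=\prod_i(t-t_i)^{m_i-2}$, a polynomial of degree $10$.

\begin{prop}\label{prop:derivative}
The differential $d\Theta_0(g,h)$ does not depend on $h$. Moreover:
\begin{enumerate}[(i)]
\item it maps the space of forms $g$ divisible by $g_0$ isomorphically onto the space of symmetric bilinear forms;
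\item it is surjective onto the space of all bilinear forms.
\end{enumerate}
\end{prop}

\begin{proof}
We have $d\Theta_0(g,h)(\omega_l,\omega_{l'})=\langle\dot\varpi_l,\omega_{l'}\rangle$, where the dot denotes the derivative in the direction $(g,h)$. On the curve $y^2=x^3+f$, computing $d(x^2/y)$ and $d(x/y)$ gives
$$\frac{x\,dx}{y^3}\equiv-\frac{1}{3f}\frac{x\,dx}{y},\qquad \frac{dx}{y^3}\equiv\frac1{3f}\frac{dx}{y}$$
modulo exact forms. The derivative of $dx/y$ is $-(gx+h)\,dx/2y^3$. Hence, in $\HH^1(C)\otimes\HH^1(E_0)$,
$$\omega_{l'}=\Bigl[\frac{l'\,dt}{z}\Bigr]\otimes\Bigl[\frac{dx_0}{y_0}\Bigr],\qquad
6\,\dot\varpi_l=\Bigl[\frac{gl\,dt}{z^5}\Bigr]\otimes\Bigl[\frac{x_0\,dx_0}{y_0}\Bigr]-\Bigl[\frac{hl\,dt}{z^7}\Bigr]\otimes\Bigl[\frac{dx_0}{y_0}\Bigr].$$
The forms on $C$ which appear here have poles only above the $t_i$. They have no residues, because the stabilizers of these points act on them by non-trivial characters.

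The term containing $h$ pairs to zero with $\omega_{l'}$. For the other term we use the residue formula for the cup product on $C$. It gives, with a constant $\kappa\neq0$,
\begin{equation}\label{eq:residue}
d\Theta_0(g,h)(\omega_l,\omega_{l'})=\kappa\sum_{i=1}^4\Res_{t_i}\Bigl(g\,l\,f^{-5/6}\int_{t_i}^t l'f^{-1/6}\,dt\Bigr)dt.
\end{equation}

(i) Let $g=g_0r$ with $\deg r\le2$, and put $\Pi=\prod_i(t-t_i)$. Then $g/f$ is a fixed multiple of $r/\Pi^2$, and near $t_i$ we have
$$\int_{t_i}^t l'f^{-1/6}\,dt=f^{-1/6}\,(t-t_i)\Bigl(\frac{6\,l'(t_i)}{6-m_i}+O(t-t_i)\Bigr).$$
So \eqref{eq:residue} is a fixed non-zero multiple of
$$\sum_{i=1}^4\frac{r(t_i)\,l(t_i)\,l'(t_i)}{(6-m_i)\,\Pi'(t_i)^2},$$
which is symmetric in $l$ and $l'$. Suppose that it vanishes for all $l,l'$. Taking $ll'=\bar r$ and noting that the denominators are positive, we find that $r$ vanishes at all four points, so $r=0$. Both spaces in (i) have dimension $3$, which proves (i).

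(ii) It remains to find one $g$ for which \eqref{eq:residue} is not symmetric. Its antisymmetrization at $(l,l')=(1,t)$ involves
$$\int_{t_i}^t tf^{-1/6}\,dt-t\int_{t_i}^t f^{-1/6}\,dt=f^{-1/6}\,(t-t_i)^2\Bigl(\frac6{12-m_i}-\frac6{6-m_i}+O(t-t_i)\Bigr).$$
For $g=g_0/(t-t_1)$, the residue at $t_1$ is non-zero and the other three vanish.
\end{proof}

\subsection{A simultaneous resolution}

The surface $W_0$ has two singularities of type $E_6$ and two of type $E_8$. To apply Theorem \ref{thm:constancy} we need a simultaneous resolution over a smooth base. The four singularities cannot be deformed independently, a phenomenon studied in \cite{BW}, so the usual Weyl group cover of $B$ is singular. We therefore pass to a chart of a blow-up.

\begin{prop}\label{prop:base}
There are a smooth variety $S$ over $\Qp$, a point $s_0\in S(\Qp)$, a morphism $b\colon S\to B$, and functions $\eps,q_1,q_2,q_3$ on $S$ which vanish at $s_0$ and have independent differentials there, such that:
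\begin{enumerate}[(i)]
\item the family $b^*W$ has a simultaneous resolution $\mathcal X\to S$, a smooth proper algebraic space with $\mathcal X_{s_0}=X$;
\item the morphism $b$ is smooth where $\eps\neq0$;
\item $b\equiv\eps^2\beta(q_1,q_2,q_3)\bmod\eps^3$, where $\beta\colon\Qp^3\to B$ is linear and its first component is an isomorphism onto the space of forms $g$ divisible by $g_0$.
\end{enumerate}
\end{prop}

\begin{proof}
In an \'etale neighbourhood over $\Qp$, the singularity above $t_i$ is $y^2=x^3+v^{m_i}$. For $m_i=4$ this uses again that the leading coefficient of $f$ is a square. By the theory of Brieskorn and Grothendieck \cite{Slodowy}, the base of its semiuniversal deformation is $\mathfrak h_i/\mathsf W_i$, where $\mathfrak h_i$ is a split Cartan algebra of the corresponding type and $\mathsf W_i$ is the Weyl group. The deformation has a simultaneous resolution over $\mathfrak h_i$.

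Put $\mathfrak h=\bigoplus\mathfrak h_i$ and $\mathcal D=\prod\mathfrak h_i/\mathsf W_i\cong\A^{28}$. As coordinates on $\mathcal D$ we take fundamental homogeneous invariants. Four of them are the non-degenerate quadratic forms $q_i$ on the $\mathfrak h_i$, and the others have degree at least $3$. There are an \'etale neighbourhood $B'$ of $0\in B$ and a morphism $a\colon B'\to\mathcal D$ inducing the deformations of the four singularities. Over $B'\times_{\mathcal D}\mathfrak h$, the local resolutions glue to a simultaneous resolution of $W$ by an algebraic space \cite{Artin}.

The tangent space of $\mathcal D$ at $0$ is the sum of the Tjurina algebras
$$\Qp[x,t]/\bigl(x^2,(t-t_i)^{m_i-1}\bigr),$$
and $da_0(g,h)$ is the class of $gx+h$. The coordinate direction of $q_i$ is spanned by the socle element $x(t-t_i)^{m_i-2}$. We have $\sum(m_i-1)=14$. So the forms $h$, of degree $18$, realize all the required jets, while the forms $g$, of degree $12$, map injectively onto a hyperplane in the space of jets. This hyperplane does not contain the direction of $q_4$, because a non-zero $g$ cannot have $13$ zeros.

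Let $a'\colon B'\to\A^{27}$ consist of all coordinates of $a$ except $a^*q_4$. We have shown that $a'$ is smooth at $0$. Complete it to a map $(a',a'')\colon B'\to\A^{27}\times\A^5$ which is \'etale and vanishes at $0$. Let $\beta$ be the restriction of the inverse of its differential to the directions of $q_1,q_2,q_3$. Then $da_0\circ\beta$ is injective and takes values in the sum of the four socles. So the first component of $\beta$ is injective, with values divisible by $g_0$. It is an isomorphism onto the space of such forms, which has dimension $3$.

A non-degenerate quadratic form in at least five variables over $\Qp$ is isotropic, and its isotropic vectors are Zariski dense in its zero locus. We can thus choose $\tau^0\in\mathfrak h(\Qp)$ outside all root hyperplanes with $q_i(\tau^0)=0$ for $i=1,\dots,4$. The differentials of $q_1,\dots,q_4$ at $\tau^0$ are independent.

Let $I\colon\mathfrak h\to\A^{27}$ be given by the invariants other than $q_4$. Let $S^\sharp$ be the pullback of $B'$ along
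$$\A^1\times\mathfrak h\times\A^5\longrightarrow\A^{27}\times\A^5,\qquad(\eps,\tau,\zeta)\longmapsto\bigl(I(\eps\tau),\eps^3\zeta\bigr).$$
Let $s_0\in S^\sharp$ be the point above $(0,\tau^0,0)$ and $0\in B'$. We shrink $S^\sharp$ around $s_0$ whenever necessary. It is \'etale over $\A^1\times\mathfrak h\times\A^5$, and its map to $B$ satisfies the congruence in (iii). In particular $a^*q_4$ is divisible by $\eps^2$. Define $S\subset S^\sharp$ by
$$q_4(\tau)=\eps^{-2}a^*q_4.$$
Modulo $\eps$, the right-hand side is a linear combination of $q_1(\tau),q_2(\tau),q_3(\tau)$. Therefore $S$ is smooth at $s_0$, and $\eps,q_1,q_2,q_3$ have independent differentials on $S$ at that point.

The map $\eps\tau$ defines a morphism $S\to B'\times_{\mathcal D}\mathfrak h$, which gives (i). Where $\eps\neq0$, this morphism is a base change of the smooth map $(\eps,\tau,\zeta)\mapsto(\eps\tau,\eps^3\zeta)$. Its image there avoids the root hyperplanes, outside of which $\mathfrak h\to\mathcal D$ is \'etale. This gives (ii).
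\end{proof}

\subsection{An open set of filtrations}

\begin{thm}\label{thm:open}
There is a non-empty open set of totally isotropic planes $P\subset M_\dR$, transverse to $P_0'$, with the following property. The module $M$ with $F^1=F^2=P$ corresponds to a subquotient of $\HH^2_\et(X'_{\Qpbar},\Qp)$ for some elliptic surface $X'$ over $\Qp$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:constancy} to the family $\mathcal X\to S$ of Proposition \ref{prop:base}. Its fibres are resolutions of Weierstrass surfaces, hence projective elliptic surfaces. For $s\in S(\Qp)$ near $s_0$, the second cohomology of $\mathcal X_s$ is described by the module $M\oplus A$ and a filtration with $F_s^1=(F_s^2)^\perp$. The projection of $F^2_s$ to $M_\dR$ is a plane transverse to $P_0'$. Let $\theta(s)$ be the corresponding bilinear form. By Proposition \ref{prop:subquotient}, it suffices to show that the image of $\theta$ contains a non-empty open subset of the alternating forms.

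Let $\mathcal O$ be the ring of $p$-adically convergent power series on $S$ at $s_0$, and let $\widehat{\mathcal O}_\C$ be the ring of formal power series over $\C$ in the same variables. The entries of $\theta$ lie in $\mathcal O$. They are computed from the formal solutions of the algebraic Gauss--Manin connection. Hence they are also the Taylor series of the analogous complex analytic map. The cycles $\gamma_{b(s)}$ are flat in the family $\mathcal X$ and annihilate $A_\dR$, so this complex map is $\Theta\circ b$. Thus
$$\theta=\Theta\circ b\quad\text{over }\widehat{\mathcal O}_\C.$$
The extension $\mathcal O\to\widehat{\mathcal O}_\C$ is faithfully flat, so membership in an ideal of $\mathcal O$ can be tested over $\widehat{\mathcal O}_\C$. We draw two conclusions.

First, by Propositions \ref{prop:derivative}(ii) and \ref{prop:base}(ii), the map $\Theta\circ b$ is a submersion at all complex points near $s_0$ with $\eps\neq0$. By the analytic Nullstellensatz, a power of $\eps$ lies in the ideal generated by the maximal minors of the Jacobian of $\theta$. So $\theta$ is a submersion at all $\Qp$-points near $s_0$ with $\eps\ne0$.

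Secondly, by Propositions \ref{prop:derivative}(i) and \ref{prop:base}(iii), the symmetric part of $\theta$ equals $\eps^2\rho$, where $\rho$ has entries in $\mathcal O$ and
$$\rho\equiv\Lambda(q_1,q_2,q_3)\bmod\eps$$
for a linear isomorphism $\Lambda$ onto the symmetric forms. The function $\eps$ and the three entries of $\rho$ therefore vanish at $s_0$ and have independent differentials there. By the implicit function theorem, there are points $s\in S(\Qp)$ arbitrarily close to $s_0$ with $\rho(s)=0$ and $\eps(s)\neq0$.

At such a point $\theta(s)$ is alternating and $\theta$ is a submersion. So the image of $\theta$ contains all bilinear forms close to $\theta(s)$, and in particular the alternating ones.
\end{proof}

\subsection{Two-dimensional representations}\label{sec:ranktwo}

Let $Y$ be the elliptic K3 surface
$$y^2=x^3+16\,d^2\,u^3(u-1)^5.$$
Its singular fibres have types $\mathrm I_0^*$, $\mathrm{II}^*$ and $\mathrm{IV}^*$, so its geometric Picard number is $20$. Its transcendental cohomology is a geometric summand of dimension two with weights $0$ and $2$. We write $D_Y$ for its $(\varphi,N,G)$-module.

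\begin{lem}\label{lem:split}
There is an isomorphism of filtered modules $M\cong D_Y\oplus D_Y$ under which the two summands are orthogonal and each carries twice the intersection form of $Y$.
\end{lem}

\begin{proof}
We return to the original coordinate $t$ and put $w=t+63^2/t$. Then
$$(t-49)(t-81)=t\,(w-130),\qquad (t\pm63)^2=t\,(w\pm126).$$
With $r_\pm=t^2/(t\pm63)$ this gives
$$f(t)=r_\pm^6\,d^2\,(w\pm126)^3(w-130)^5.$$
So $(t,x,y)\mapsto(w,x/r_\pm^2,y/r_\pm^3)$ is a rational map of degree two from $X$ to the surface
$$y^2=x^3+d^2(w\pm126)^3(w-130)^5.$$
We substitute $w+126=256u$ in the first case and $w-126=4u$ in the second. Both $256^8$ and $4^8$ equal $16$ times a sixth power, so both surfaces are isomorphic to $Y$ over $\Q$.

We obtain two embeddings $D_Y\to M$, each of which doubles the intersection form. The two covering involutions are
$$(t,x,y)\longmapsto\bigl(63^2/t,\ 63^6x/t^6,\ \pm\,63^9y/t^9\bigr).$$
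They differ by $y\mapsto-y$, which acts as $-1$ on $M$. The two images therefore lie in the two different eigenspaces of one involution, so they are orthogonal and span $M$.
\end{proof}

\begin{lem}\label{lem:irreducible}
If $p\not\equiv1\bmod3$, then for at least one $d\in\{1,p\}$ the Weil--Deligne representation of $D_Y$ is irreducible over $\Qpbar$.
\end{lem}

\begin{proof}
The field $L=\Qp(\mu_3)$ is a quadratic extension of $\Qp$. Over $L$, the group $\mu_3$ acts on $Y$ by scaling $x$. It acts on the transcendental cohomology through its two non-trivial characters. The Weil group of $L$ acts on the two eigenlines of the Weil--Deligne representation by characters $\chi_d$ and $\chi_d'$, and the remaining elements of the Weil group of $\Qp$ exchange these lines. So the representation is irreducible as soon as $\chi_d\neq\chi_d'$.

The substitution $(x,y)\mapsto(p^{2/3}x,py)$ shows that the surface for $d=p$ is the twist of the surface for $d=1$ by the cubic Kummer character of $p^2$. This character $\nu$ has order $3$ on the Weil group of $L$. Hence $\chi_p/\chi_p'=\nu^{\pm2}\chi_1/\chi_1'$, and the two quotients cannot both be trivial.
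\end{proof}

Fix $d$ as in Lemma \ref{lem:irreducible}. Choose a basis $\omega,\omega'$ of $D_{Y,\dR}$ consisting of isotropic vectors, with $\omega\in F^2$.

\begin{defn}
For $\mathcal L\in\Qpbar$, let $V(\mathcal L)$ be the representation with weights $0$ and $2$ attached to the module $D_Y\otimes\Qp(\mathcal L)$ and the line $F^1=F^2$ spanned by $\omega+\mathcal L\omega'$.
\end{defn}

The module $D_Y$ has no non-zero proper submodules over any coefficient field, and its automorphisms are scalars. So these filtrations are weakly admissible, and the $V(\mathcal L)$ are irreducible over $\Qpbar$ and pairwise non-isomorphic.

\begin{thm}\label{thm:ranktwo}
Let $p\not\equiv1\bmod3$. For all $a$ in a non-empty open subset of $\Qp$, the representation $V(a\sqrt{-1})$ is a subquotient of $\HH^2_\et(X'_{\Qpbar},\Qpbar)$ for some elliptic surface $X'$ over $\Qp$.
\end{thm}

\begin{proof}
Let $\omega_1,\omega_1'$ and $\omega_2,\omega_2'$ be the bases of the two copies of $D_{Y,\dR}$ in Lemma \ref{lem:split}, and take $P_0'=\langle\omega_1',\omega_2'\rangle$. The totally isotropic planes transverse to $P_0'$ are
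$$P_a=\langle\omega_1+a\omega_2',\ \omega_2-a\omega_1'\rangle,\qquad a\in\Qp.$$
Put $i=\sqrt{-1}$. Over $\Qp(i)$, the plane $P_a$ is spanned by the two vectors
$$(\omega_1\pm i\omega_2)\mp ia\,(\omega_1'\pm i\omega_2').$$
They lie in the two submodules $\{(v,\pm iv):v\in D_Y\otimes\Qp(i)\}$, whose direct sum is $M\otimes\Qp(i)$. So $M$ filtered by $P_a$ corresponds to $V(-ia)\oplus V(ia)$, and Theorem \ref{thm:open} completes the proof.
\end{proof}

\begin{rmk}
By Theorem \ref{thm:summands}, the representation $\HH^2_\et(X'_{\Qpbar},\Qp)$ is not semisimple, except possibly for countably many $a$. The proof of Proposition \ref{prop:subquotient} shows its shape: after extending scalars, $V(-ia)\oplus V(ia)$ sits between a subrepresentation and a quotient which are both sums of copies of $\Qp(-1)$.
\end{rmk}

\end{document}
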